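\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rq}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\dual}{{}^*\!}

\title{A short proof of global existence and decay for the Vlasov-Maxwell system outside a light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bigorgne's theorem on small solutions of the three-dimensional Vlasov-Maxwell system outside a light cone, in which the field has only finite energy and the particle density is only integrable in velocity. The proof uses one weighted $L^2$ norm and one linear estimate for each unknown. The null structure of the Vlasov equation enters through a single identity, which writes the Lorentz force in terms of the commutation vector fields. We need weaker hypotheses, and our bounds do not grow in time. One exponent in the original statement is misprinted and cannot hold as written. We prove the corrected estimate and show that it is sharp.
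\end{abstract}

\tableofcontents

\section{Introduction}

Fix $b\leq -1$ and let $V_b:=\{(t,x)\in\R_+\times\R^3 \,:\, |x|>t-b\}$. We consider in this region the Vlasov-Maxwell (VM) system
\begin{align}
\TT_F(f):=v^\mu\partial_\mu f+v^\mu {F_\mu}^j\partial_{v^j}f&=0, \label{Vl}\\
\nabla^\mu F_{\mu\nu}=J(f)_\nu:=\int_{\R^3}\frac{v_\nu}{v^0}f\,dv,\qquad \nabla^\mu\dual F_{\mu\nu}&=0. \label{Ma}
\end{align}
The unknowns are a real function $f(t,x,v)$, the particle density, and a $2$-form $F(t,x)$, the electromagnetic field. We write $v^0=\sqrt{1+|v|^2}$, and $\dual F$ is the Hodge dual of $F$.

\subsection{Small data results for the VM system}

Glassey and Strauss \cite{GS} proved global existence for small compactly supported data, and Schaeffer \cite{Sc} allowed unbounded velocities. The remaining support assumptions were removed by Bigorgne \cite{B3d} and Wang \cite{Wang}. Their proofs use the vector field method, which is due to Klainerman \cite{Kl} for waves, to Christodoulou and Klainerman \cite{CK} for the Maxwell equations, and to Fajman, Joudioux and Smulevici \cite{FJS} for relativistic transport. Shorter proofs, which allow large fields, were later found by Wei and Yang \cite{WY} and by Bigorgne \cite{Bsc}. They require $|F|\lesssim |x|^{-2}$ at $t=0$ and additional decay of $f$ in $v$.

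Bigorgne \cite{Bext} showed that much less is needed in $V_b$. There the field may decay like $|x|^{-3/2}$, in an $L^2$ sense, and $f$ need only be integrable in $v$. The later works do not cover such data, and we know of no other proof of this result. Our purpose is to give a simple one.

\subsection{Statement of the main result}

An initial data set is a pair $(f_0,F_0)$, defined for $|x|>|b|$, which satisfies the constraints $\nabla^i(F_0)_{i0}=-\int f_0\,dv$ and $\nabla^i\dual(F_0)_{i0}=0$. A classical solution is a solution of class $C^1$. We set $r=|x|$, $\tau_\pm=\sqrt{1+(t\pm r)^2}$ and $\Sigma_t=\{x\in\R^3: r>t-b\}$. The vector fields $Z$, $\hZ$ and the null components $(\alpha,\underline\alpha,\rho,\sigma)$ are the usual ones, recalled in Section \ref{sec2}.

\begin{Th}\label{main}
Let $N\geq5$. There are constants $\epsilon_0,C>0$, depending only on $N$, with the following property. Let $b\leq-1$, $0<\epsilon\leq\epsilon_0$, and let $(f_0,F_0)$ be an initial data set such that
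\begin{equation}\label{hyp}
\sum_{|\beta|+|\kappa|\leq N+3}\int_{\Sigma_0}\int_{\R^3} r^{\frac{11}{2}+|\beta|}(1+|v|)^{|\kappa|}|\partial_x^\beta\partial_v^\kappa f_0|\,dv\,dx+\sum_{|\gamma|\leq N}\int_{\Sigma_0}r^{2|\gamma|}|\partial_x^\gamma F_0|^2dx\leq\epsilon .
\end{equation}
Then \eqref{Vl}-\eqref{Ma} has a unique classical solution in $V_b$ with these data, and it obeys the following estimates.
\begin{enumerate}
\item[(i)] For all $t\geq0$, $\displaystyle\sum_{|\gamma|\leq N}\int_{\Sigma_t}|\LL_{Z^\gamma}F|^2dx\leq C\epsilon$.
\item[(ii)] For $|\gamma|\leq N-2$, the null components of $\LL_{Z^\gamma}F$ satisfy, in $V_b$,
$$|\underline\alpha|\leq\frac{C\sqrt\epsilon}{\tau_+\tau_-^{1/2}},\qquad |\alpha|+|\rho|+|\sigma|\leq\frac{C\sqrt\epsilon}{\tau_+^{3/2}}.$$
\item[(iii)] For all $t\geq0$, $\displaystyle\sum_{|\beta|\leq N}\int_{\Sigma_t}\int_{\R^3}|\hZ^\beta f|\,dv\,dx\leq C\epsilon$.
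\item[(iv)] For $|\beta|\leq N-2$ and $a\in[0,5]$, we have, in $V_b$,
$$\int_{\R^3}|\hZ^\beta f|\frac{dv}{(v^0)^{2a}}\leq\frac{C\epsilon}{\tau_+^{2+a}\,\tau_-^{13/2-a}}.$$
\end{enumerate}
\end{Th}

\begin{Rq}
Theorem 1.1 of \cite{Bext} assumes $N\geq9$, controls $N+2$ derivatives of $F_0$, and puts the weight $(1+r)^{(N+14+|\beta|)/2}$ on $f_0$. Since $\frac{N+14+|\beta|}{2}\geq\frac{11}{2}+|\beta|$ for $|\beta|\leq N+3$, its hypothesis implies \eqref{hyp}. Its conclusions are (i), (ii), the bound (iii) with a loss $(1+t)^\delta$, and two estimates on velocity averages for $|\beta|\leq N-4$. The first of these, $\int|\hZ^\beta f|dv\lesssim\epsilon\tau_+^{-2+\delta}\tau_-^{-1}$, follows from (iv) with $a=0$.
\end{Rq}

\begin{Rq}\label{misprint}
In the arXiv version of \cite{Bext}, the second estimate is printed as
\begin{equation}\label{printed}
\int_{\R^3}|\hZ^\beta f|\frac{dv}{(v^0)^{2a}}\lesssim\frac{\epsilon}{\tau_+^{3+a-\delta}},\qquad a\in[1,4].
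\end{equation}
This is a misprint. It is deduced there from an inequality \cite[Subsection 3.2]{Bext} which pairs $(v^0)^{2+2k}$ with $\tau_+^{3+k}$. Taken literally, \eqref{printed} is false, as Proposition \ref{sharp} shows. One must either replace $3+a$ by $2+a$, or replace $(v^0)^{2a}$ by $(v^0)^{2+2a}$. Both corrected statements are contained in (iv).
\end{Rq}

As $\epsilon_0$ does not depend on $b$, we also recover the large data statement of \cite{Bext}.

\begin{Cor}
If the left-hand side of \eqref{hyp} is finite for some $b$, the conclusions of Theorem \ref{main} hold in $V_b$ for all sufficiently large $|b|$.
\end{Cor}

\subsection{Main ingredients of the proof}

The proof in \cite{Bext} is a bootstrap on $L^1$ norms of $f$. It expands the nonlinearity in a null frame and treats the resulting terms through a hierarchy of weights. It then needs a separate construction for the $L^2_x$ norms of top order velocity averages, and an energy estimate on hyperboloids for the weighted decay. Three observations replace these steps. Below, $q=r-t$.

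\subsubsection{The Lorentz force is a combination of commutation vector fields}
With $S=x^\mu\partial_\mu$, we have
$$v^\mu{F_\mu}^j\partial_{v^j}=\sum_{\mu<\nu}F_{\mu\nu}\hO^{\mu\nu}-(i_SF)_\nu\partial^\nu ,$$
and the coefficients do not depend on $v$. If every translation is given the weight $q$, then all error terms have the same form. They involve the field only through $[F]:=|F|+|i_SF|/q$.

\subsubsection{The Maxwell energy controls exactly this quantity}
The energy estimate bounds $[F]/r$ in $L^2_{t,x}$. This is the norm that appears in Gr\"onwall's inequality for $f$, so nothing grows in time. The decay rate $\tau_+^{-3/2}$ in (ii) plays no role in the existence proof.

\subsubsection{The particle density can be estimated in $L^2$}
We use the weight $qz^{13}/m(v)$, where $z=|x-tv/v^0|$ and $m$ is an integrable function adapted to the data. The Cauchy-Schwarz inequality in $v$ then gives the decay of velocity averages with no loss of derivatives, hence also at top order. Adapting $m$ to the data lets us reach the endpoint of mere integrability in $v$.

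\medskip
Several tools are borrowed. The use in $V_b$ of the weight $z$, of the gain of $q$ for translations, and of the mass to bound the flux from below comes from \cite{Bext}. Monotone weights in $r-t$ go back to Alinhac \cite{Al} and Lindblad and Rodnianski \cite{LR}, and were applied to Vlasov fields in \cite{BFJST}. Weighted $L^2$ norms of kinetic densities appear in \cite{Luk,Wang,Bmap}, and velocity averages are estimated by integrating negative powers of $z$ in \cite{Bsc}. The function $m$ is a frequency envelope in the sense of Tao \cite{Tao}. The Sobolev inequality of Lemma \ref{Sob} and the use of contractions such as $i_SF$ follow \cite{CK}, and the iteration scheme is the classical one, as in \cite{GS}. We assume none of these results. We only use Sobolev embeddings and the solvability of the linear equations for smooth data.

\subsection{Structure of the paper}

Section \ref{sec2} gathers the algebraic identities, and Section \ref{sec3} defines the norms and derives pointwise bounds from them. The two linear estimates are proved in Sections \ref{sec4} and \ref{sec5}. Theorem \ref{main} follows in Section \ref{sec6}. Section \ref{sec7} shows that the power of $\tau_+$ in (iv) is sharp.

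\section{Preliminaries}\label{sec2}

\subsection{Basic notations}

Indices are raised with the metric $\mathrm{diag}(-1,1,1,1)$, and $x^0=t$. We write $V=V_b$, $\omega=x/r$, $\hv=v/v^0$, $\TT=v^\mu\partial_\mu$ and $q=r-t$. In $V$,
$$1\leq q\leq r,\qquad 1+t\leq r,\qquad \tau_-\approx q,\qquad \tau_+\approx r .$$
The constants in $\lesssim$ and $\approx$ depend only on $N$, and $|\cdot|$ is the Euclidean norm of Cartesian components. In Sections \ref{sec2}-\ref{sec5}, the fields are smooth up to the boundary of $V$, and the densities have bounded support in $v$, locally uniformly in $(t,x)$.

The electric and magnetic parts of a $2$-form $G$ are given by $G_{0j}=E_j$ and $G_{ij}=-\varepsilon_{ijk}B_k$. We normalize $|G|^2=|E|^2+|B|^2$ and set
$$G(v,\nabla_vg):=v^\mu{G_\mu}^j\partial_{v^j}g=v^0(E+\hv\times B)\cdot\nabla_vg .$$
The Maxwell equations for $G$ with source $J(g)$ read
\begin{equation}\label{EB}
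\partial_tE=\nabla\times B-\int\hv g\,dv,\qquad\partial_tB=-\nabla\times E,\qquad\nabla\cdot E=\int g\,dv,\qquad\nabla\cdot B=0 .
\end{equation}

\subsection{The commutation vector fields}

The letter $Z$ stands for a translation $\partial_\mu$, a Lorentz field $\Omega^{\mu\nu}=x^\mu\partial^\nu-x^\nu\partial^\mu$ with $\mu<\nu$, or the scaling $S=x^\mu\partial_\mu$. We set $\hZ=Z$ for the translations and for $S$, and
$$\hO^{0j}=t\partial_j+x^j\partial_t+v^0\partial_{v^j},\qquad\hO^{ij}=x^i\partial_j-x^j\partial_i+v^i\partial_{v^j}-v^j\partial_{v^i}.$$
We denote by $\hZ^\beta$ and $\LL_{Z^\beta}$ ordered products of $|\beta|$ such fields or Lie derivatives, and by $\beta_T$ the number of translations among the factors.

\begin{Lem}\label{com}
\begin{enumerate}
\item[(a)] If $\TT_F(f)=0$, then $\TT_F(\hZ^\beta f)$ is a linear combination, with constant coefficients, of terms $(\LL_{Z^\gamma}F)(v,\nabla_v\hZ^\kappa f)$ with $|\gamma|+|\kappa|\leq|\beta|$, $|\kappa|<|\beta|$ and $\gamma_T+\kappa_T=\beta_T$.
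\item[(b)] If $F$ solves \eqref{Ma}, then $\LL_{Z^\gamma}F$ solves the Maxwell equations with source $J(g)$, where $g$ is a linear combination of the $\hZ^\beta f$ with $|\beta|\leq|\gamma|$ and $\beta_T=\gamma_T$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $s=1$ if $Z=S$ and $s=0$ otherwise. We claim that
$$\TT(\hZ g)=(\hZ+s)\TT g,\qquad(\hZ+2s)\big(G(v,\nabla_vg)\big)=(\LL_ZG)(v,\nabla_vg)+G(v,\nabla_v\hZ g),$$
and that $\LL_ZF$ solves the Maxwell equations with source $J((\hZ+3s)f)$. If $Z\neq S$, the flow of $\hZ$ is the action of a group of Poincar\'e transformations on the mass shell. The operators $\TT$ and $G(v,\nabla_v\,\cdot)$, the measure $dv/v^0$ and the Maxwell equations are covariant under this action, and the claim follows by differentiating along the flow. If $Z=S$, it follows from $\partial_\mu S=(S+1)\partial_\mu$ and $(\LL_SG)_{\mu\nu}=(S+2)G_{\mu\nu}$. In particular,
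$$\TT_F(\hZ g)=(\hZ+s)\TT_F(g)-(\LL_ZF-sF)(v,\nabla_vg).$$
Both statements now follow by induction.
\end{proof}

\subsection{The null structure}

The $1$-form $(i_SG)_\nu=x^\mu G_{\mu\nu}$ has components $(-x\cdot E,\ tE+x\times B)$. We define
$$[G]:=|G|+\frac{|i_SG|}{q}.$$

\begin{Lem}\label{key}
For any $2$-form $G$ and any function $g$,
\begin{equation}\label{force}
|G(v,\nabla_vg)|\lesssim[G]\Big(\sum_{\mu<\nu}|\hO^{\mu\nu}g|+q|\nabla_{t,x}g|\Big).
\end{equation}
\end{Lem}

\begin{proof}
We have $v^\mu{G_\mu}^j\partial_{v^j}=G_{0j}v^0\partial_{v^j}+G_{ij}v^i\partial_{v^j}=\sum_{\mu<\nu}G_{\mu\nu}(\hO^{\mu\nu}-\Omega^{\mu\nu})$. Moreover, $\sum_{\mu<\nu}G_{\mu\nu}\Omega^{\mu\nu}=(i_SG)_\nu\partial^\nu$.
\end{proof}

Let $L=\partial_t+\partial_r$, $\underline L=\partial_t-\partial_r$, and let $(e_1,e_2)$ be an orthonormal frame on the spheres. The null components of $G$ are $\alpha_A=G(e_A,L)$, $\underline\alpha_A=G(e_A,\underline L)$, $\rho=\frac12G(L,\underline L)$ and $\sigma=G(e_1,e_2)$. Thus $|\alpha|^2+\rho^2=|E+\omega\times B|^2$ and $|\sigma|=|\omega\cdot B|$. Now
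$$r(E+\omega\times B)=(tE+x\times B)+qE,\qquad x\cdot E=x\cdot(E+\omega\times B),\qquad|x\cdot B|\leq|i_S\dual G| .$$
It follows that
\begin{align}
\frac{[G]}{r}&\lesssim\frac{|G|}{1+t}+\frac{|E+\omega\times B|}{q},\label{null1}\\
r(|\alpha|+|\rho|+|\sigma|)&\lesssim|i_SG|+|i_S\dual G|+q|G| .\label{null2}
\end{align}

\subsection{The weights}

Until Section \ref{sec6}, $m(v)$ is any smooth, positive and radial function such that
\begin{equation}\label{m}
\int_{\R^3}m\,dv\leq1,\qquad v^0|\nabla_vm|\leq4m .
\end{equation}
We set
$$z:=|x-t\hv|,\qquad w:=\sqrt{q\,z^{13}/m}.$$

\begin{Lem}\label{weights}
The following inequalities hold in $V\times\R^3$, for $k\geq0$ and $p\in[3,13]$.
\begin{enumerate}
\item[(a)] $q\leq z$ and $r\leq2(v^0)^2z$.
\item[(b)] The weight $\mu=q^kw^2$ satisfies $\TT_F(\mu)+\dfrac{\mu}{2qv^0}\lesssim[F]\mu$.
\item[(c)] $\displaystyle\int_{\R^3}z^{-p}m\,dv\lesssim r^{-2}q^{2-p}$.
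\end{enumerate}
\end{Lem}

\begin{proof}
We have $z\geq r-t|\hv|\geq\max(q,r(1-|\hv|))$ and $1-|\hv|\geq\frac12(v^0)^{-2}$, which gives (a).

Next, $\TT(q)=-v^0(1-\omega\cdot\hv)\leq-\frac1{2v^0}$ and $\TT(z)=\TT(m)=0$, so that $\TT(\mu)\leq-\frac{\mu}{2qv^0}$. The vector $y=x-t\hv$ satisfies $\hO^{0j}y=-y^j\hv$, and $z$ is invariant under the rotations $\hO^{ij}$. Hence $|\hO^{\mu\nu}z|+q|\nabla_{t,x}z|\lesssim z$. Also $|\hO^{\mu\nu}m|\lesssim m$ by \eqref{m}. Applying \eqref{force} to $z^{13}/m$, we get $|F(v,\nabla_v\mu)|\lesssim[F]\mu$, and (b) follows.

For (c), write $v=|v|\theta$ with $\theta\in\Sp^2$, and put $s=t|\hv|\leq t$. Then $z^2=(r-s)^2+rs|\theta-\omega|^2$. Distinguishing $s\geq r/2$ from $s\leq r/2$, we find $z\gtrsim q+r|\theta-\omega|$. Therefore $\int_{\Sp^2}z^{-p}d\theta\lesssim r^{-2}q^{2-p}$ for each value of $|v|$. It remains to integrate against the radial function $m$.
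\end{proof}

\section{Energy norms and pointwise decay estimates}\label{sec3}

\subsection{The norms}

Each translation is counted with a factor $q$. We define
$$|F|_k:=\sum_{|\gamma|\leq k}q^{\gamma_T}|\LL_{Z^\gamma}F|,\qquad[F]_k:=\sum_{|\gamma|\leq k}q^{\gamma_T}[\LL_{Z^\gamma}F],\qquad|f|_k:=\sum_{|\beta|\leq k}q^{\beta_T}|\hZ^\beta f|,$$
and $\Phi_k(t,x):=\big\|w|f|_k\big\|_{L^2_v}$. The two energy norms are
$$\E[f](t):=\|\Phi_N\|_{L^2(\Sigma_t)},\qquad\EE[F]:=\sup_{t\geq0}\big\||F|_N\big\|_{L^2(\Sigma_t)}+\big\|r^{-1}[F]_N\big\|_{L^2(V)}.$$
The Cauchy-Schwarz inequality in $v$ and Lemma \ref{weights}(c), with $p=13-2a$, give our only estimate on velocity averages:
\begin{equation}\label{av}
\int_{\R^3}z^a|f|_k\,dv\lesssim\frac{\Phi_k}{r\,q^{6-a}},\qquad a\in[0,5].
\end{equation}

\subsection{Klainerman-Sobolev inequalities}

We write $|\Omega\phi|=\sum_{1\leq i<j\leq3}|\Omega^{ij}\phi|$. Inequalities on derivatives of Lipschitz functions are meant almost everywhere.

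\begin{Lem}\label{Sob}
Let $\ell$ be either $q$ or $r$. Let $\phi_0,\phi_1,\phi_2\geq0$ be functions on $\Sigma_t$, the first two locally Lipschitz, such that
$$\phi_0+|\Omega\phi_0|\lesssim\phi_1,\qquad\phi_1+|\Omega\phi_1|+\ell|\partial_r\phi_1|\lesssim\phi_2 .$$
Then $r\sqrt\ell\,\phi_0\lesssim\|\phi_2\|_{L^2(\Sigma_t)}$ on $\Sigma_t$.
\end{Lem}

\begin{proof}
Fix $x_0\in\Sigma_t$, where $r=r_0$ and $\ell=\ell_0$. Parametrize the shell $r_0\leq r\leq r_0+\ell_0$ by $x=(r_0+s\ell_0)\omega$, with $(s,\omega)\in M:=[0,1]\times\Sp^2$. On this shell $r\approx r_0$ and $\ell\approx\ell_0$. The embedding $W^{1,4}(\Sp^2)\subset L^\infty(\Sp^2)$ and the trace inequality $H^1(M)\to L^4(\Sp^2)$ yield
$$\phi_0(x_0)\lesssim\|\phi_1|_{s=0}\|_{L^4(\Sp^2)}\lesssim\|\phi_1\|_{H^1(M)}\lesssim\|\phi_2\|_{L^2(M)}\lesssim r_0^{-1}\ell_0^{-1/2}\|\phi_2\|_{L^2(\Sigma_t)}.\qedhere$$
\end{proof}

\begin{Pro}\label{KS}
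Let $(\phi_k)$ be one of the families $(|F|_k)$, $(r^{-1}[F]_k)$, $(\Phi_k)$. Then, on $\Sigma_t$,
\begin{equation}\label{ks}
r\sqrt q\,\phi_{N-2}\lesssim\|\phi_N\|_{L^2(\Sigma_t)}.
\end{equation}
If $(\psi_k)$ is also one of these families, $i,j\leq N$ and $i+j\leq N+1$, then
\begin{equation}\label{prod}
\|r\sqrt q\,\phi_i\psi_j\|_{L^2(\Sigma_t)}\lesssim\|\phi_N\|_{L^2(\Sigma_t)}\|\psi_N\|_{L^2(\Sigma_t)}.
\end{equation}
\end{Pro}

\begin{proof}
As $N\geq5$, we have $\min(i,j)\leq N-2$, so \eqref{prod} follows from \eqref{ks}. By Lemma \ref{Sob}, it suffices to check that $|\Omega\phi_k|+q|\partial_r\phi_k|\lesssim\phi_{k+1}$.

Rotations preserve $r$, $q$, $S$ and the Euclidean norm. Hence $|\Omega^{ij}|G||\leq|\LL_{\Omega^{ij}}G|$ and $|\Omega^{ij}[G]|\leq[\LL_{\Omega^{ij}}G]$. Since $\partial_\mu(i_SG)_\nu=G_{\mu\nu}+(i_S\LL_{\partial_\mu}G)_\nu$, we also have $q|\partial_r[G]|\lesssim[G]+q\sum_\mu[\LL_{\partial_\mu}G]$. This settles the first two families.

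For the third, $v^i\partial_{v^j}-v^j\partial_{v^i}$ is divergence free and $\hO^{ij}w=0$, so that
$$|\Omega^{ij}\Phi_k^2|=\Big|\int\hO^{ij}\big(w^2|f|_k^2\big)dv\Big|\lesssim\Phi_k\Phi_{k+1}.$$
Finally $q|\partial_rw|\lesssim w$ because $q\leq z$, whence $q|\partial_r\Phi_k^2|\lesssim\Phi_k\Phi_{k+1}$.
\end{proof}

\begin{Pro}\label{good}
If $F$ solves \eqref{Ma} and $|\gamma|\leq N-2$, the null components of $\LL_{Z^\gamma}F$ satisfy
$$|\alpha|+|\rho|+|\sigma|\lesssim r^{-3/2}\big(\EE[F]+\E[f](t)\big).$$
\end{Pro}

\begin{proof}
Any $2$-form $G$ satisfies
$$\partial^\mu(x^\lambda G_{\lambda\nu})={G^\mu}_\nu+\Omega^{\lambda\mu}(G_{\lambda\nu})+x^\mu\partial^\lambda G_{\lambda\nu}.$$
Apply this to $G=\LL_{Z^\xi}F$ and to its dual, with $|\xi|\leq N-1$. By Lemma \ref{com}(b) and \eqref{av},
$$|\nabla_{t,x}(i_SG)|+|\nabla_{t,x}(i_S\dual G)|\lesssim|F|_N+r\int|f|_Ndv\lesssim|F|_N+\Phi_N .$$
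Let $A_k:=r^{-1}\sum_{|\xi|\leq k}\big(|i_S\LL_{Z^\xi}F|+|i_S\dual\LL_{Z^\xi}F|\big)$. Then $A_k\lesssim|F|_k$, $|\Omega A_k|\lesssim A_{k+1}$ and $r|\partial_rA_{N-1}|\lesssim|F|_N+\Phi_N$. Lemma \ref{Sob}, applied with $\ell=r$ to $(A_{N-2},A_{N-1},|F|_N+\Phi_N)$, gives $r^{3/2}A_{N-2}\lesssim\EE[F]+\E[f](t)$. We conclude by \eqref{null2}, since $\frac qr|F|_{N-2}\lesssim r^{-3/2}\EE[F]$ by \eqref{ks}.
\end{proof}

\subsection{The norms at time zero}

For $h=f_0$ or $h=F_0$, let $|h|_k^\circ:=\sum_{|\beta|+|\kappa|\leq k}r^{|\beta|}(v^0)^{|\kappa|}|\partial_x^\beta\partial_v^\kappa h|$. On $\Sigma_0$ we have $q=z=r$ and $w=r^7m^{-1/2}$. We therefore measure the data by
$$\|f_0\|:=\big\|r^7m^{-1/2}|f_0|_N^\circ\big\|_{L^2(\Sigma_0\times\R^3)},\qquad\|F_0\|:=\big\||F_0|_N^\circ\big\|_{L^2(\Sigma_0)}.$$

\begin{Lem}\label{init}
\begin{enumerate}
\item[(a)] If $f$ solves \eqref{Vl}, then $\E[f](0)\lesssim\|f_0\|+\EE[F]\,\E[f](0)$.
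\item[(b)] If $F$ solves \eqref{Ma}, then $\big\||F|_N\big\|_{L^2(\Sigma_0)}\lesssim\|F_0\|+\E[f](0)$.
\end{enumerate}
\end{Lem}

\begin{proof}
On $\Sigma_0$,
$$|f|_k\approx\sum_{|\beta|+|\kappa|\leq k}r^{|\beta|}(v^0)^{|\kappa|}|\partial_{t,x}^\beta\partial_v^\kappa f|,\qquad|F|_k\approx\sum_{|\beta|\leq k}r^{|\beta|}|\partial_{t,x}^\beta F| .$$
One direction follows by expanding the vector fields: in $\hZ^\gamma$ or $\LL_{Z^\gamma}$, the coefficient of $\partial_{t,x}^\beta\partial_v^\kappa$ is homogeneous of degree $|\beta|-\gamma_T$ in $(t,x)$ and is $O((v^0)^{|\kappa|})$. The other direction is immediate for $F$. For $f$, it follows by iterating $v^0\partial_{v^j}=\hO^{0j}-t\partial_j-x^j\partial_t$.

We now remove the time derivatives one at a time. For (a), we use $\partial_tf=-\hv\cdot\nabla_xf-(E+\hv\times B)\cdot\nabla_vf$ and $|\partial_v^\kappa\hv|\lesssim(v^0)^{-|\kappa|}$. For (b), we use \eqref{EB}. This gives, respectively,
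$$|f|_N\lesssim|f_0|_N^\circ+\sum_{i+j\leq N}r|F|_i|f|_j,\qquad|F|_N\lesssim|F_0|_N^\circ+r\int|f|_Ndv .$$
The lemma then follows from \eqref{prod} and \eqref{av}.
\end{proof}

\section{The energy bound on the particle density}\label{sec4}

In the next statement, $F$ is not assumed to solve the Maxwell equations.

\begin{Pro}\label{Vlasov}
There is $c_0\in\,]0,1]$, depending only on $N$, such that if $\EE[F]\leq c_0$ and $\TT_F(f)=0$, then $\E[f](t)\lesssim\|f_0\|$ for all $t\geq0$.
\end{Pro}

\begin{proof}
We may assume that $f_0$ has compact support, so that all the integrals below are finite. Indeed, multiplying $f_0$ by a cutoff $\chi(x/R)$ increases $\|f_0\|$ by at most a constant factor, and for large $R$ it does not change $f$ on a given compact subset of $V$. If $c_0$ is small, Lemma \ref{init}(a) then gives $\E[f](0)\lesssim\|f_0\|$.

Let
$$e:=\sum_{|\beta|\leq N}q^{2\beta_T}w^2|\hZ^\beta f|^2\approx w^2|f|_N^2,\qquad H:=\sum_{\substack{i,j\leq N\\ i+j\leq N+1}}[F]_i|f|_j .$$
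By Lemmas \ref{com}(a) and \ref{key}, $q^{\beta_T}|\TT_F(\hZ^\beta f)|\lesssim H$ for $|\beta|\leq N$. Together with Lemma \ref{weights}(b), this yields
$$\frac{\TT_F(e)}{v^0}+\frac{e}{2q(v^0)^2}\leq C\frac{\sqrt e\,wH}{v^0}\leq\frac{e}{2q(v^0)^2}+\frac{C^2}{2}qw^2H^2 .$$
The vector field $\TT_F/v^0$ is divergence free in $(t,x,v)$. The outgoing flux density through the cone $r=t-b$ is $(1-\omega\cdot\hv)e\geq0$. Hence, by \eqref{prod},
$$\frac{d}{dt}\int_{\Sigma_t}\int e\,dv\,dx\lesssim\sum_{i,j}\big\|\sqrt q\,[F]_i\Phi_j\big\|^2_{L^2(\Sigma_t)}\lesssim\big\|r^{-1}[F]_N\big\|^2_{L^2(\Sigma_t)}\int_{\Sigma_t}\int e\,dv\,dx .$$
The time integral of $\|r^{-1}[F]_N\|^2_{L^2(\Sigma_t)}$ is at most $\EE[F]^2\leq1$, and Gr\"onwall's inequality concludes the proof.
\end{proof}

\section{The energy bound on the electromagnetic field}\label{sec5}

\begin{Pro}\label{Maxwell}
If $F$ solves \eqref{Ma}, then $\EE[F]\lesssim\|F_0\|+\sup_{t\geq0}\E[f](t)$.
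\end{Pro}

\begin{proof}
Let $|\gamma|\leq N$ and let $(E,B)$ be the parts of $G=\LL_{Z^\gamma}F$. By Lemma \ref{com}(b), they solve \eqref{EB} with $q^{\gamma_T}|g|\lesssim|f|_N$. The weight $\varphi(q)=q^{2\gamma_T}(2-q^{-1})$ satisfies $\varphi\approx q^{2\gamma_T}$ and $\varphi'\geq q^{2\gamma_T-2}$. Since $|G|^2-2\omega\cdot(E\times B)=|E+\omega\times B|^2+(\omega\cdot B)^2$, Poynting's identity reads
\begin{equation}\label{Poy}
\partial_t(\varphi|G|^2)+2\nabla\cdot(\varphi\,E\times B)+\varphi'\big(|E+\omega\times B|^2+(\omega\cdot B)^2\big)=-2\varphi\int E\cdot\hv\,g\,dv .
\end{equation}
From $r\hv=x-(x-t\hv)+q\hv$ and $q\leq z$, we get $r|E\cdot\hv|\leq|i_SG|+2z|G|\leq3z[G]$. By \eqref{av} with $a=1$, the right-hand side of \eqref{Poy} is thus bounded by a constant times
$$\frac{[F]_N}{r}\int z|f|_Ndv\lesssim\frac{[F]_N}{r}\cdot\frac{\Phi_N}{1+t}.$$
Integrate \eqref{Poy} over $V\cap\{t\leq T,\ t+r\leq R\}$. The fluxes through the two null boundaries are nonnegative, because $2|E\times B|\leq|G|^2$. Let $\EE_R<\infty$ denote the norm $\EE[F]$ computed on $V\cap\{t+r\leq R\}$. Taking the supremum over $T$, summing over $\gamma$ and using \eqref{null1}, we obtain
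$$\EE_R^2\lesssim\big\||F|_N\big\|^2_{L^2(\Sigma_0)}+\EE_R\,\sup_{t\geq0}\E[f](t).$$
It remains to apply Lemma \ref{init}(b) and to let $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec6}

\subsection{Choice of the velocity weight}

Let $U_0=\{|v|\leq1\}$ and $U_j=\{2^{j-1}<|v|\leq2^j\}$ for $j\geq1$. Consider the sets $Q=\{2^i|b|<r<2^{i+1}|b|\}\times U_j$, with $i,j\geq0$, on which $|Q|\approx r^32^{3j}$. Rescaling the six-dimensional embedding $W^{3,1}\subset L^2$ gives
$$2^{3j/2}\big\|r^7|f_0|_N^\circ\big\|_{L^2(Q)}\lesssim\big\|r^{11/2}|f_0|^\circ_{N+3}\big\|_{L^1(Q)}.$$
By \eqref{hyp}, the numbers $a_j:=2^{3j/2}\big\|r^7|f_0|_N^\circ\big\|_{L^2(\Sigma_0\times U_j)}$ therefore satisfy $\sum_ja_j\lesssim\epsilon$. We define
$$m(v):=c\sum_{j\geq0}\Big(\frac{a_j}{\epsilon}+2^{-j}\Big)\frac{2^j}{(2^j+v^0)^4}.$$
Since $\int2^j(2^j+v^0)^{-4}dv\leq4\pi/3$, the conditions \eqref{m} hold for a small $c$ depending only on $N$. On $U_j$ we have $m\gtrsim2^{-3j}a_j/\epsilon$, so that $\|f_0\|^2\lesssim\epsilon\sum_ja_j$. Thus
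\begin{equation}\label{data}
\|f_0\|\lesssim\epsilon,\qquad\|F_0\|\lesssim\sqrt\epsilon .
\end{equation}

\subsection{The iteration}

We first choose initial data sets $(f_0^n,F_0^n)$, smooth up to $r=|b|$ and with bounded support in $v$, such that $\|f_0^n-f_0\|+\|F_0^n-F_0\|\leq2^{-n}\epsilon$. They are obtained by three operations, each of which preserves the constraints and converges to the identity in these norms.
\begin{enumerate}
\item Replace $f_0$ by $\chi(v/R)f_0+\psi(v)\int(1-\chi(v'/R))f_0(x,v')dv'$, with $R\to\infty$. Here $\chi,\psi\in C_c^\infty(\R^3)$, $\chi=1$ near $0$ and $\int\psi=1$.
\item Pass to $(\lambda^2f_0(\lambda x,v),\lambda F_0(\lambda x))$, with $\lambda\downarrow1$. The data are now defined near $r=|b|$.
\item Mollify $f_0$ and $F_0$ in $x$ with the same kernel, and mollify $f_0$ in $v$.
\end{enumerate}
Set $F^0=0$. For $n\geq1$, let $f^n$ solve $\TT_{F^{n-1}}(f^n)=0$ with data $f_0^n$, and let $F^n$ solve the Maxwell equations with source $J(f^n)$ and data $F_0^n$. These linear problems have smooth solutions in $\overline V$, which is the domain of dependence of $\overline{\Sigma_0}$. The support of $f^n$ in $v$ is locally bounded, and the constraints propagate because $J(f^n)$ is divergence free.

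If $\EE[F^{n-1}]\leq c_0$, then \eqref{data} and Propositions \ref{Vlasov} and \ref{Maxwell} give
\begin{equation}\label{unif}
\sup_{t\geq0}\E[f^n](t)\leq C_1\epsilon,\qquad\EE[F^n]\leq C_1\sqrt\epsilon,
\end{equation}
with $C_1$ depending only on $N$. We take $\epsilon_0=(c_0/C_1)^2$, with $C_1\geq1$. By induction, \eqref{unif} holds for every $n$.

The estimates of the theorem follow for $(f^n,F^n)$, uniformly in $n$. Estimate (i) is contained in \eqref{unif}, and (ii) follows from \eqref{ks} and Proposition \ref{good}. For (iii), \eqref{av} gives
$$\int_{\Sigma_t}\int|f^n|_N\,dv\,dx\lesssim\|r^{-1}q^{-6}\|_{L^2(\Sigma_t)}\,\E[f^n](t)\lesssim\epsilon .$$
For (iv), Lemma \ref{weights}(a), \eqref{av} and \eqref{ks} give
$$\int|f^n|_{N-2}\frac{dv}{(v^0)^{2a}}\lesssim\frac1{r^a}\int z^a|f^n|_{N-2}\,dv\lesssim\frac{\Phi_{N-2}}{r^{1+a}q^{6-a}}\lesssim\frac{\epsilon}{r^{2+a}q^{13/2-a}}.$$

\subsection{Convergence and uniqueness}

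Let $\KK$ be the solid backward light cone of a point of $V$, cut at $t=0$, and let $\KK_t$ be its time slices. It is a compact subset of $V$, and constants may now depend on it. By \eqref{ks} and \eqref{unif}, the quantities $|F^n|$ and $\int(|f^n|^2+|\nabla_vf^n|^2)m^{-1}dv$ are bounded on $\KK$, uniformly in $n$. Set
$$d_n(t):=\int_{\KK_t}\Big(|F^{n+1}-F^n|^2+\int|f^{n+1}-f^n|^2\frac{dv}{m}\Big)dx .$$
We have $\TT_{F^n}(f^{n+1}-f^n)=(F^{n-1}-F^n)(v,\nabla_vf^n)$. Moreover, $|\nabla_vm|\leq4m$ and $|J(h)|^2\lesssim\int h^2m^{-1}dv$ for any $h$. Integrate over $\KK$ the transport equation for $|f^{n+1}-f^n|^2/m$ and Poynting's identity for $F^{n+1}-F^n$. The lateral fluxes are nonnegative, so for $n\geq2$
$$d_n(t)\lesssim4^{-n}+\int_0^t(d_n+d_{n-1})\,ds .$$
By Gr\"onwall's inequality, $d_n(t)\leq C4^{-n}+C\int_0^td_{n-1}ds$. By induction, $d_n(t)\lesssim4^{-n}e^{8Ct}$. Hence $(f^n,F^n)$ converges in $L^2_{\mathrm{loc}}$ to a pair $(f,F)$.

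By \eqref{unif}, the sequence is bounded in $H^N_{\mathrm{loc}}(V\times\R^3)$. Since $N>1+\frac72$, it converges in $C^1_{\mathrm{loc}}$. The bound on $\int|f^n|^2m^{-1}dv$ makes $f^n$ uniformly integrable in $v$, so $J(f^n)\to J(f)$ locally uniformly. Thus $(f,F)$ is a classical solution with data $(f_0,F_0)$.

Estimates (i)-(iv) pass to the limit by weak lower semicontinuity. They hold at every time and every point. Indeed, the derivatives of order at most $N$ are weakly continuous in $t$ by the equations. Those of order at most $N-2$ are continuous in $(t,x)$ by Sobolev embedding, with values in $L^2_{\mathrm{loc}}(\R^3_v)$ in the case of $f$.

Finally, let $(f',F')$ be another classical solution with the same data, and define $d(t)$ as above from the differences $f'-f$ and $F'-F$. This quantity is finite, since the characteristics of $F'$ preserve $f'$ and the volume, and change $m$ by a bounded factor in $\KK$. As $\TT_{F'}(f'-f)=(F-F')(v,\nabla_vf)$, the same computation gives $d(t)\lesssim\int_0^td\,ds$. Hence $d=0$, which completes the proof of Theorem \ref{main}. \qed

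\section{Sharpness of the decay of the velocity averages}\label{sec7}

This section is not used in the proof of Theorem \ref{main}. With $\eta=\frac12$, the following result shows that \eqref{printed} fails for every $a\in[1,4]$.

\begin{Pro}\label{sharp}
Let $b=-1$, $\eta>0$, and let $\epsilon>0$ be small. There is a smooth initial data set, satisfying both \eqref{hyp} and the hypothesis of \cite[Theorem 1.1]{Bext}, such that for every $a\geq0$ the solution obeys
$$\liminf_{t\to\infty}\ t^{2+a+\eta}\sup_{x\in\Sigma_t}\int_{\R^3}f(t,x,v)\frac{dv}{(v^0)^{2a}}>0 .$$
\end{Pro}

\begin{proof}
Take $f_0=c\,\chi(r)(v^0)^{-3-2\eta}$, where $0\leq\chi\in C_c^\infty(]2,5[)$ equals $1$ on $[3,4]$. Take $B_0=0$, and let $E_0$ be the radial field which vanishes for $r\leq2$ and satisfies $\nabla\cdot E_0=\int f_0dv$. It is a multiple of $x/r^3$ for $r\geq5$, so both hypotheses hold if $c>0$ is small. In the rest of the proof, constants may depend on $c$, $\eta$ and $a$.

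We have $f\geq0$. By uniqueness, the solution is invariant under rotations, so $E$ and $B$ are radial. Then $\partial_tB=-\nabla\times E=0$, so $B=0$, and (ii) gives $|E|=|\rho|\leq C\sqrt\epsilon(1+t)^{-3/2}$. Along a characteristic in $V$, the angular momentum $|x\times v|$ is therefore constant, and $v$ changes by at most $1$.

Let $\Lambda\geq2$. Consider the particles which start with $3\leq r\leq4$, with $\Lambda\leq|v|\leq2\Lambda$, and with an angle at most $\frac1{32}$ between $x$ and $v$. Their total mass is $\gtrsim\Lambda^{-2\eta}$. As long as they stay in $V$, they satisfy $|x\times v|\leq\Lambda/4$ and $\Lambda/2\leq|v|\leq3\Lambda$. Hence $(\omega\cdot v)^2=|v|^2-r^{-2}|x\times v|^2$ does not vanish, $\omega\cdot v$ stays positive, and
$$0\leq-\dot q=1-\omega\cdot\hv\leq1-(\omega\cdot\hv)^2=\frac{1+r^{-2}|x\times v|^2}{(v^0)^2}\leq\frac4{\Lambda^2}+\frac1{4(1+t)^2}.$$
Up to the time $t=\Lambda^2/8$, the quantity $q$ thus decreases by less than $1$. At that time, all these particles lie in the shell $2\leq q\leq4$, whose volume is $\lesssim t^2$. Since their mass is conserved, the supremum in the statement is $\gtrsim t^{-2}\Lambda^{-2a-2\eta}\gtrsim t^{-2-a-\eta}$.
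\end{proof}

\end{document}
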